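\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\qf}[1]{(q;q)_{#1}}
\newcommand{\ds}[1]{\left\langle #1\right\rangle}

\title{A short proof of Jennings-Shaffer's congruences modulo 3, 5, 7, and 13}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Partitions, partition quadruples, congruences, Eisenstein series}
\subjclass[2020]{Primary 11P81, 11P83}

\allowdisplaybreaks
\begin{document}

\begin{abstract}
Jennings-Shaffer found ten congruences, modulo $3$, $5$, $7$, and $13$, for two
functions that count partition quadruples. We give a short proof of all ten,
based on an exact linear relation between the two functions. The proof uses no
dissection formulas and can be checked by hand.
\end{abstract}

\maketitle

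\section{Introduction}

A partition is a finite, possibly empty, non-increasing list of positive
integers, called its parts. A partition quadruple of $n$ is an ordered list
$(\pi_1,\pi_2,\pi_3,\pi_4)$ of partitions whose parts have total $n$. Following
Jennings-Shaffer \cite{JS1}, consider the quadruples in which $\pi_1$ is
non-empty, no part is less than the smallest part of $\pi_1$, and no part of
$\pi_4$ is more than twice the smallest part of $\pi_1$. The number of such
quadruples of $n$ is $u(n)$, and the number of these in which the smallest part
of $\pi_1$ is repeated in $\pi_1$ is $v(n)$. For instance $u(2)=5$ and $v(2)=1$,
the quadruples being $(2,-,-,-)$, $(1+1,-,-,-)$, $(1,1,-,-)$, $(1,-,1,-)$, and
$(1,-,-,1)$.

Throughout we write
\begin{align*}
	(z;q)_n &= \prod_{j=0}^{n-1}(1-zq^j),
	& E &= \qf{\infty},
	& D &= q\frac{d}{dq},
	& S_k &= \sum_{n=1}^\infty \sigma_k(n)q^n,
\end{align*}
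where $\sigma_k(n)=\sum_{d\mid n}d^k$. Sorting the quadruples by the smallest
part of $\pi_1$ gives
\begin{align*}
	U &= \sum_{n=0}^\infty u(n)q^n
	= \sum_{n=1}^\infty \frac{q^{n}}{(q^n;q)_\infty^3(q^n;q)_{n+1}}
	= \frac{1}{E^3}\sum_{n=1}^\infty \frac{q^{n}\qf{n-1}^4}{\qf{2n}},
	\\
	V &= \sum_{n=0}^\infty v(n)q^n
	= \sum_{n=1}^\infty \frac{q^{2n}}{(q^n;q)_\infty^3(q^n;q)_{n+1}}
	= \frac{1}{E^3}\sum_{n=1}^\infty \frac{q^{2n}\qf{n-1}^4}{\qf{2n}}.
\end{align*}

Our purpose is to give a simple proof of the main result of \cite{JS1}.
\begin{theorem}[Jennings-Shaffer]\label{TheoremCongruences}
For all $n\ge0$,
\begin{align*}
	u(3n)\equiv v(3n+1) &\equiv 0 \pmod{3},\\
	u(5n)\equiv u(5n+3)\equiv v(5n+1)\equiv v(5n+4) &\equiv 0 \pmod{5},\\
	u(7n)\equiv u(7n+5) &\equiv 0 \pmod{7},\\
	u(13n)\equiv v(13n+10) &\equiv 0 \pmod{13}.
\end{align*}
\end{theorem}

The proof in \cite{JS1} computes the full $\ell$-dissections of $U$ and $V$
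modulo each of the four primes $\ell$. For $\ell=13$ this involves hundreds of
infinite products, which are reduced by computer. In \cite{JS2}
Jennings-Shaffer gave an easier proof for $\ell=3$, $5$, and $7$ by dissecting
two rank functions at roots of unity, but those functions do not give the
congruences modulo $13$. We neither use nor recover these dissections. In their
place we prove the following three statements. Define integers $p_3(n)$ and
$c(n)$ by
\begin{align*}
	\sum_{n=0}^\infty p_3(n)q^n &= \frac{1}{E^3},
	&\sum_{n=0}^\infty c(n)q^n &= \frac{DS_1}{E^3}.
\end{align*}

\begin{theorem}\label{TheoremMain}
Let $n\ge0$ and $m=1-8n$. Then
\begin{align}\label{EqRelation}
	(4n-1)u(n)-4n\,v(n) &= 3c(n).
\end{align}
If $\ell$ is $5$, $7$, or $13$, and $\ell\nmid m$, then, with
$\left(\frac{m}{\ell}\right)$ the Legendre symbol,
\begin{align}\label{EqC}
	96c(n) &\equiv \left(\left(\frac{m}{\ell}\right)-1\right)m^2p_3(n) \pmod{\ell}.
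\end{align}
If $\ell=5$ and $n\equiv1,3\pmod{5}$, or if $\ell=7$ and $n\equiv5\pmod{7}$, then
\begin{align}\label{EqDifference}
	24\bigl(u(n)-v(n)\bigr) &\equiv m\,p_3(n) \pmod{\ell}.
\end{align}
\end{theorem}

To deduce Theorem \ref{TheoremCongruences}, set $w(n)=u(n)-v(n)$ and write
\eqref{EqRelation} in the two forms
\begin{align}\label{EqTwoForms}
	u(n) &= 4n\,w(n)-3c(n), & v(n) &= (4n-1)w(n)-3c(n).
\end{align}
Both congruences modulo $3$ can be read off. For the other primes, \eqref{EqC}
shows that $\ell\mid c(n)$ whenever $m$ is a quadratic residue. If $\ell\mid n$
then $m\equiv1$, so $\ell\mid u(n)$. If $\ell\mid 4n-1$ then $m\equiv-1$, which
is a residue modulo $5$ and $13$, and this gives the congruences for $v(5n+4)$
and $v(13n+10)$. The three remaining progressions are those of
\eqref{EqDifference}. On them we have, respectively,
\begin{align}\label{EqNonresidues}
	m&\equiv3\pmod{5}, & m&\equiv2\pmod{5}, & m&\equiv3\pmod{7}.
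\end{align}
These are nonresidues, so $48c(n)\equiv-m^2p_3(n)$. By \eqref{EqDifference} and
\eqref{EqTwoForms},
\begin{align*}
	48u(n) &\equiv m(2m+1)p_3(n), & 48v(n) &\equiv m(2m-1)p_3(n) \pmod{\ell}.
\end{align*}
Since $\ell$ divides $2m-1$ in the first case of \eqref{EqNonresidues} and
$2m+1$ in the other two, Theorem \ref{TheoremCongruences} follows.

Theorem \ref{TheoremMain} is parallel to what is known for the smallest parts
function, whose congruences modulo $5$, $7$, and $13$ were found by Andrews
\cite{AndrewsSpt} and extended by Garvan \cite{Garvan}. Our argument is close in
spirit to these papers and to the treatment by Ahlgren and Kim
\cite{AhlgrenKim}. As in that setting a mock modular form lies in the
background, but we will not need its transformation laws.

Section 2 contains two lemmas on double sums, Section 3 contains the proof of
Theorem \ref{TheoremMain}, and Section 4 notes a consequence modulo $9$.

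\section{Preliminary Identities}

We take $0<q<1$. We quote only classical identities. The first is the finite
form of Jacobi's triple product \cite[page 49]{AndrewsBook},
\begin{align}\label{EqJacobi}
	\sum_{j=-n}^{n}\frac{(-1)^jx^jq^{j(j-1)/2}}{\qf{n-j}\qf{n+j}}
	&= \frac{(x;q)_n(q/x;q)_n}{\qf{2n}},
\end{align}
whose limit as $n\to\infty$ is the triple product itself. The others concern the
Eisenstein series $P=1-24S_1$, $Q=1+240S_3$, and $R=1-504S_5$, and are in
Ramanujan's paper \cite{Ramanujan}:
\begin{gather}
	\label{EqRamanujan}
	DP=\frac{P^2-Q}{12},\qquad DQ=\frac{PQ-R}{3},\qquad DR=\frac{PR-Q^2}{2},
	\\
	\label{EqEisenstein}
	Q^2=1+480S_7,\qquad Q^2R=1-24S_{13}.
\end{gather}

For a function $f(r,s)$ we put
\begin{align*}
	\ds{f} &= \sum_{\substack{r>s>0\\ r-s\text{ odd}}}(-1)^rf(r,s)\,q^{rs/2},
\end{align*}
so that $2D\ds{f}=\ds{rsf}$. The formulas for $U$ and $V$ in our first lemma are
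equivalent to the Lambert series in \cite[Section 2]{JS1}, and the idea of
differentiating \eqref{EqJacobi} twice is taken from there. A telescoping sum
does the work of Bailey's Lemma.

\begin{lemma}\label{LemmaDoubleSums}
We have
\begin{align*}
	E^3(U-V) &= \ds{s},
	& E^3(U+V) &= \ds{s^2(r-s)},
	& \ds{r^k-s^k} &= (2^k-1)S_k \quad (k\ge1).
\end{align*}
\end{lemma}
\begin{proof}
Let $n\ge1$ and $x=e^t$. The numerator on the right of \eqref{EqJacobi} is the
product of
\begin{align*}
	(1-e^t)(1-q^ne^{-t}) &= -(1-q^n)t-(1+q^n)\tfrac{t^2}{2}+O(t^3)
\end{align*}
and the even function $(qe^t;q)_{n-1}(qe^{-t};q)_{n-1}=\qf{n-1}^2+O(t^2)$. Hence,
for $k=1,2$,
\begin{align}\label{EqDifferentiated}
	\frac{(1+(-1)^kq^n)\qf{n-1}^2}{\qf{2n}}
	&= \sum_{0<|j|\le n}\frac{(-1)^{j+1}j^kq^{j(j-1)/2}}{\qf{n-j}\qf{n+j}}.
\end{align}
For fixed $j\ne0$, let $b_n=\qf{n}^2/(\qf{n-j}\qf{n+j})$ when $n\ge|j|$, and let
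$b_{|j|-1}=0$. Then $b_n\to1$, and
$(1-q^n)^2-(1-q^{n-j})(1-q^{n+j})=q^{n-j}(1-q^j)^2$, so
\begin{align*}
	\sum_{n\ge|j|}\frac{q^n\qf{n-1}^2}{\qf{n-j}\qf{n+j}}
	&= \frac{q^j}{(1-q^j)^2}\sum_{n\ge|j|}(b_n-b_{n-1})
	= \frac{q^j}{(1-q^j)^2}.
\end{align*}
Multiply \eqref{EqDifferentiated} by $q^n\qf{n-1}^2$, sum over $n\ge1$, and
combine the terms $j=\pm s$. The result is
\begin{align*}
	E^3\bigl(U+(-1)^kV\bigr)
	&= \sum_{s=1}^\infty(-1)^{s+1}s^kq^{s(s+1)/2}\,\frac{1+(-1)^kq^s}{(1-q^s)^2}.
\end{align*}
The last fraction is $\sum_{i\ge0}(2i+1)^{k-1}q^{is}$, and setting $r=s+2i+1$
gives the first two identities.

For the third, call the even member of $\{r,s\}$ $2a$ and the odd member $b$.
Then $\ds{r^k-s^k}$ is the sum of $((2a)^k-b^k)q^{ab}$ over all $a\ge1$ and odd
$b\ge1$. The same sum over even $b$ is zero, since interchanging $2a$ and $b$
changes its sign. So we may sum over all $a,b\ge1$, which gives $(2^k-1)S_k$.
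\end{proof}

For odd $k$, let
\begin{align*}
	J_k &= \sum_{j=0}^\infty(-1)^j(2j+1)^kq^{j(j+1)/2}.
\end{align*}
The next lemma introduces a series $H=1-45q-231q^2-770q^3-\cdots$. Up to the
factor $-2q^{-1/8}$, this is the mock modular form of Mathieu moonshine
\cite{EOT}, and the lemma is a rearrangement of known formulas for its first
Rankin--Cohen brackets with $\eta^3$ (see \cite{DMZ}). We give a direct proof.
The quotient $M/T$ in it is essentially the function $\mu(z,z;\tau)$ of Zwegers
\cite{Zwegers}.

\begin{lemma}\label{LemmaH}
We have $J_1=E^3$ and $J_3=PE^3$, and there is a series $H\in\mathbb{Z}[[q]]$
such that
\begin{align}
	\label{EqH1}
	J_1H &= 1-12\ds{r+s}-12S_1,\\
	\label{EqH3}
	J_3H &= 1-12\ds{(r+s)^3}-72DS_1+324S_3,\\
	\label{EqH5}
	J_5H &= 1-12\ds{(r+s)^5}-480D^2S_1+3240DS_3-132S_5.
\end{align}
\end{lemma}
\begin{proof}
For complex $t$ define
\begin{align*}
	T(t) &= \frac{1}{2E^3}\sum_{j=-\infty}^\infty(-1)^jq^{j(j+1)/2}e^{(2j+1)t}
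	= \sinh t\,\prod_{n=1}^\infty\frac{(1-q^ne^{2t})(1-q^ne^{-2t})}{(1-q^n)^2},
	\\
	M(t) &= 2\sum_{j=-\infty}^\infty\frac{(-1)^jq^{j(j+1)/2}e^{(2j+1)t}}{q^je^{2t}-1},
\end{align*}
where the two forms of $T$ agree by the triple product. The series for $T$ shows
that $T^{(k)}(0)=J_k/E^3$ for odd $k$. The product shows that, near $t=0$,
\begin{align}\label{EqLogT}
	\log\frac{T(t)}{t}
	&= \log\frac{\sinh t}{t}-2\sum_{n,d\ge1}\frac{q^{nd}}{d}\bigl(\cosh(2dt)-1\bigr)
	= \frac{Pt^2}{6}-\frac{Qt^4}{180}+\frac{Rt^6}{2835}+O(t^8).
\end{align}
In particular $J_1=E^3$ and $J_3=PE^3$. In $M$, the term $j=-s$ at $t$ is the
negative of the term $j=s$ at $-t$. Expanding the terms with $j=s\ge1$ as
geometric series, we find that near $t=0$,
\begin{align}\label{EqM}
	M(t) &= \frac{1}{\sinh t}+4\ds{\sinh((r+s)t)}.
\end{align}

Both $T$ and $M$ are odd, and both change sign under $t\mapsto t+\pi i$. Shifting
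$j$ by one shows that both are multiplied by $-q^{-1/2}e^{-2t}$ under
$t\mapsto t+\frac12\log q$. The zeros of $T$ and the poles of $M$ are simple, and
are the points of the lattice generated by $\pi i$ and $\frac12\log q$. So $M/T$
is an even elliptic function whose only pole modulo this lattice is at $0$, with
principal part $t^{-2}$. The same is true of
\begin{align*}
	\wp &= \frac{P}{3}-\left(\frac{T'}{T}\right)'
	= \frac{1}{t^2}+\frac{Qt^2}{15}-\frac{2Rt^4}{189}+O(t^6).
\end{align*}
By Liouville's theorem $\wp-M/T$ does not depend on $t$. We define $H$ by calling
this difference $E^3H/3$, so that
\begin{align}\label{EqElliptic}
	E^3H\,T &= 3T\wp-3M.
\end{align}

It remains to compare the coefficients of $t^k/k!$ for $k=1,3,5$. On the left of
\eqref{EqElliptic} the coefficient is $J_kH$. For the right side, \eqref{EqLogT}
gives
\begin{align*}
	T\wp &= \frac{e^{Pt^2/6}}{t}
		\left(1+\frac{11Qt^4}{180}-\frac{29Rt^6}{2835}+O(t^8)\right)
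	\\
	&= \frac1t+\frac{P}{6}\,t+\frac{5P^2+22Q}{60}\,\frac{t^3}{3!}
		+\frac{35P^3+462PQ-464R}{378}\,\frac{t^5}{5!}+O(t^7),
\end{align*}
and setting $P=Q=R=1$ here gives the expansion of $1/\sinh t$. By
\eqref{EqRamanujan} we have $P^2=Q+12DP$, $PQ=R+3DQ$, and $P^3=R+9DQ+72D^2P$. The
three coefficients of $3T\wp-3/\sinh t$ are therefore
\begin{align*}
	\frac{P+1}{2},\qquad 3DP+\frac{27Q-7}{20},\qquad
	20D^2P+\frac{27}{2}DQ+\frac{11R+31}{42}.
\end{align*}
Writing these in terms of the $S_k$ and using \eqref{EqM}, we obtain
\eqref{EqH1}--\eqref{EqH5}. Finally, \eqref{EqH1} shows that
$H\in\mathbb{Z}[[q]]$.
\end{proof}

\section{Proof of Theorem \ref{TheoremMain}}

We use the operator $Lf=Pf-8Df$. Since $DE=-S_1E$, we have
\begin{align}\label{EqL}
	\frac{Lf}{E^3} &= (1-8D)\frac{f}{E^3}.
\end{align}
In words, replacing $f$ by $Lf$ multiplies the coefficient of $q^n$ in $f/E^3$ by
$m$. By \eqref{EqRamanujan},
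\begin{align}\label{EqLP}
	L1 &= P, & LP &= Q+4DP = Q-96DS_1.
\end{align}

\begin{proof}[Proof of \eqref{EqRelation}]
Let $g=E^3H$, so that the left sides of \eqref{EqH1} and \eqref{EqH3} are $g$ and
$Pg$. As $8D\ds{f}=\ds{4rsf}$, these two identities give
\begin{align*}
	Lg &= 1-12\ds{(r+s)(r-s)^2}+24DS_1+324S_3.
\end{align*}
We now apply Lemma \ref{LemmaDoubleSums}, with
\begin{align*}
	2s &= (r+s)-(r-s), & 2s^2(r-s) &= (r^3-s^3)-rs(r-s)-(r+s)(r-s)^2.
\end{align*}
This yields
\begin{align}
	\label{EqUMinusV}
	24E^3(U-V) &= 12\ds{r+s}-12S_1 = P-g,
	\\
	24E^3(U+V) &= 84S_3-24DS_1-12\ds{(r+s)(r-s)^2} = Lg-Q-48DS_1.
	\nonumber
\end{align}
By \eqref{EqLP} the last expression is $-L(P-g)-144DS_1$. Dividing by $24E^3$ and
using \eqref{EqL} and \eqref{EqUMinusV}, we get
\begin{align*}
	u(n)+v(n) &= (8n-1)\bigl(u(n)-v(n)\bigr)-6c(n),
\end{align*}
which is \eqref{EqRelation}.
\end{proof}

\begin{proof}[Proof of \eqref{EqC}]
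We will show that
\begin{align}\label{EqBol}
	L^{(\ell-3)/2}Q &\equiv P \pmod{\ell}.
\end{align}
This suffices. Indeed, by \eqref{EqL} and \eqref{EqLP}, the coefficients of $q^n$
in $P/E^3$ and $Q/E^3$ are $mp_3(n)$ and $m^2p_3(n)+96c(n)$, so \eqref{EqBol}
implies
\begin{align*}
	m^{(\ell-3)/2}\bigl(m^2p_3(n)+96c(n)\bigr) &\equiv mp_3(n) \pmod{\ell}.
\end{align*}
Multiplying by $m$ and applying Euler's criterion gives \eqref{EqC}.

The argument for \eqref{EqBol} is a version modulo $\ell$ of Bol's classical
observation that a suitable iterated derivative of a modular form is again
modular. For the moment treat $P$, $Q$, and $R$ as indeterminates of weights $2$,
$4$, and $6$. By \eqref{EqRamanujan}, $L$ is induced by the operator
\begin{align*}
	P-\tfrac23(P^2-Q)\partial_P-\tfrac83(PQ-R)\partial_Q-4(PR-Q^2)\partial_R
\end{align*}
on $\mathbb{Z}[\frac13][P,Q,R]$, which we also call $L$. It raises weights by
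$2$, and it satisfies the familiar commutation rule (compare
\cite[Section 5.3]{Zagier})
\begin{align*}
	\partial_PL-L\partial_P
	&= 1-\tfrac23\left(2P\partial_P+4Q\partial_Q+6R\partial_R\right).
\end{align*}
The polynomial $L^kQ$ is homogeneous of weight $2k+4$, so the right side
multiplies it by $-(4k+5)/3$. As $\partial_PQ=0$, induction on $k$ gives
\begin{align*}
	\partial_PL^kQ &= -\frac{k(2k+3)}{3}\,L^{k-1}Q \qquad (k\ge1).
\end{align*}

Take $k=(\ell-3)/2$. Then $\partial_PL^kQ\equiv0\pmod{\ell}$. Also $L^kQ$ has
weight $\ell+1$, so its degree in $P$ is less than $\ell$. Modulo $\ell$ it is
therefore a polynomial in $Q$ and $R$ alone. For $\ell=5$, $7$, and $13$ there is
just one monomial in $Q$ and $R$ of weight $\ell+1$, namely $R$, $Q^2$, and
$Q^2R$. By \eqref{EqEisenstein} their $q$-expansions are
\begin{align*}
	1-504S_5,\qquad 1+480S_7,\qquad 1-24S_{13},
\end{align*}
and each is congruent to $P$ modulo the corresponding $\ell$, because
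$S_\ell\equiv S_1$. Thus the series $L^kQ$ is congruent to a constant multiple of
$P$. Since $L$ preserves the constant term of a $q$-series, that multiple is $P$
itself.
\end{proof}

\begin{proof}[Proof of \eqref{EqDifference}]
By \eqref{EqUMinusV} we have $24(U-V)=P/E^3-H$. So we must show that the
coefficients of $H$ vanish modulo $\ell$ on each of the three progressions. Such
congruences for $H$ are known from work of Miezaki and Waldherr (see
\cite{Miezaki,MiezakiWaldherr}); we derive the ones we need from Lemma
\ref{LemmaH}. Put
\begin{align*}
	\varphi(a)&=a(a^2-1), & J&=J_3-J_1=-24q+\cdots, & d&=1, &&\text{if }\ell=5,\\
	\varphi(a)&=a(a^2-1)(a^2-9), & J&=J_5-10J_3+9J_1=1920q^3+\cdots, & d&=3,
		&&\text{if }\ell=7.
\end{align*}
In both cases $\varphi(a)\equiv0\pmod{\ell}$ unless
$a^2\equiv4\equiv8d+1\pmod{\ell}$. The terms of $J$ are
$\pm\varphi(a)q^{(a^2-1)/8}$ with $a$ odd, so $J\equiv q^dK(q^\ell)\pmod{\ell}$
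for a power series $K$. The constant term of $K$ is prime to $\ell$, so $K$ is
invertible modulo $\ell$. It is therefore enough to show that the coefficient of
$q^N$ in $JH$ is divisible by $\ell$ for every $N\equiv n+d\pmod{\ell}$, that is,
for $N\equiv2,4\pmod{5}$ and for $N\equiv1\pmod{7}$.

By Lemma \ref{LemmaH}, $JH=-12\ds{\varphi(r+s)}+\sum_{N\ge1}\beta_\ell(N)q^N$,
where
\begin{align*}
	\beta_5(N) &= (12-72N)\sigma_1(N)+324\sigma_3(N),\\
	\beta_7(N) &= (-480N^2+720N-108)\sigma_1(N)+3240(N-1)\sigma_3(N)-132\sigma_5(N).
\end{align*}
If $rs=2N$ and $\varphi(r+s)\not\equiv0\pmod{\ell}$, then
\begin{align*}
	(r-s)^2 &= (r+s)^2-8N \equiv 8d+1-8(n+d) = m \pmod{\ell},
\end{align*}
which is impossible by \eqref{EqNonresidues}. So the double sum contributes
nothing modulo $\ell$. Next, $\ell\nmid N$, so Fermat's theorem gives
$N\sigma_{\ell-2}(N)\equiv\sigma_1(N)\pmod{\ell}$. For the values of $N$ in
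question we conclude that
\begin{align*}
	N\beta_5(N) &\equiv (324+12N-72N^2)\sigma_1(N)
		\equiv 3(N-2)(N-4)\sigma_1(N) \equiv 0 \pmod{5},\\
	\beta_7(N) &\equiv (-480+720-108-132)\sigma_1(N) \equiv 0 \pmod{7}.
\end{align*}
This proves \eqref{EqDifference}, and with it Theorems \ref{TheoremMain} and
\ref{TheoremCongruences}.
\end{proof}

\section{Remarks}

Because \eqref{EqRelation} is exact, it also applies to composite moduli. As an
illustration we obtain
\begin{align*}
	u(9n)\equiv v(9n+1)\equiv0\pmod{9},
\end{align*}
which are two of the three congruences conjectured in \cite[Section 4]{JS1}.
Modulo $3$, the series $1/E^3$ involves only powers of $q^3$. Hence
$3\mid c(3n)$, and \eqref{EqTwoForms} gives $9\mid u(9n)$. If $rs=2N$ and
$N\equiv1\pmod{3}$, then $3\mid r+s$. So $2\ds{s}=\ds{r+s}-S_1$ shows that, for
such $N$, the coefficients of $q^N$ in $\ds{s}$ and $DS_1$ agree modulo $3$.
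Dividing by $E^3$ gives $w(n)\equiv c(n)\pmod{3}$ for $n\equiv1\pmod{3}$. When
$n\equiv1\pmod{9}$, it follows from \eqref{EqTwoForms} that
$v(n)\equiv3(w(n)-c(n))\equiv0\pmod{9}$.

Our proof is not combinatorial. In particular it does not give the refinements by
ranks that are proved in \cite{JS2} for the moduli $3$, $5$, and $7$, nor does it
suggest such a statistic for the modulus $13$.

\end{document}
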